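\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\LH}{LH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
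\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Bivariance, proper supports, Hochschild homology]{Bivariance, proper supports and Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bivariant groups with quasi-coherent coefficients are defined by means of direct images with proper supports. As a result, the bivariant Hochschild theory of Alonso, Jerem\'{\i}as and Lipman extends to all maps of quasi-compact quasi-separated schemes, with no flatness, perfection, separation, finiteness or noetherian hypothesis. A refinement of that theory, with the same homology, has pullbacks through all Tor-independent fiber squares, not only the essentially \'etale ones. For separated schemes of finite type over an algebraically closed field, the possible base changes are determined exactly: the first theory can be given pullbacks along all base changes of a map if and only if the map is \'etale, and the second if and only if it is flat.
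\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A bivariant theory, in the sense of Fulton and MacPherson \cite{FM}, attaches a graded group to each map of a category. It has three operations: product, pushforward along \emph{confined} maps, and pullback through \emph{independent} squares. These encode a cohomology theory, a homology theory, and the behavior of Gysin maps under base change. For coherent sheaves, the natural source of such a structure is the twisted inverse image $f^!$ of Grothendieck duality.

Alonso, Jerem\'{\i}as and Lipman \cite[Theorem 3.4 and \S5]{AJL} showed that the groups
\[
\HH^*(X\xrightarrow{f}Y)=\Ext^*_{\CO_X}(\CH_X,f^!\CH_Y)
\]
form a bivariant theory. Here $\CH_X$ is the Hochschild complex of $X$ over a base $S$, or a member of any system of complexes with similar variance. Their theorem is restricted in two ways. The schemes are noetherian, and the maps are separated, essentially of finite type, and of finite tor-dimension. And the horizontal arrows $u\colon Y'\to Y$ of an independent square must induce isomorphisms $u^*\CH_Y\to\CH_{Y'}$, so that in the Hochschild case only essentially \'etale base change is allowed. Both restrictions persist in the bivariant theory of \cite{AJL2}. Neeman \cite{Ne} has since defined $f^!$ on unbounded complexes without assuming finite tor-dimension. However, his map $(gf)^!\to f^!g^!$ need not be invertible, and a bivariant product requires a map in the opposite direction.

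Our first result removes the first restriction. Over any quasi-compact quasi-separated $S$, the theory $\HH^*$ extends to \emph{all maps of quasi-compact quasi-separated $S$-schemes}, the proper maps of finite presentation being confined (Theorem~\ref{main}(a)). The same goes for arbitrary systems of coefficients (Theorem~\ref{procedure}). On the noetherian category of \cite{AJL} we recover the groups and operations defined there (Theorem~\ref{compare}).

Our second result deals with base change. Replacing linearity over $\CO_Y$ by linearity over the algebra $\CH_Y$ leads to groups that are given, at least when $f$ is essentially of finite type, by
\[
\LH^*(X\xrightarrow{f}Y)=\Ext^*_{f^*\CH_Y}(\CH_X,f^!\CH_Y).
\]
They form a bivariant theory in which \emph{every Tor-independent fiber square is independent}, as in the bivariant K-theory of \cite{FM}. Its cohomology is the classical Hochschild homology ring. It maps to $\HH^*$ compatibly with the operations, and this map is bijective on homology (Theorem~\ref{main}(b), (c)).

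Our third result shows that the change of groups is unavoidable, and that Tor-independence cannot be dropped. Let $u$ be a map of separated schemes of finite type over an algebraically closed field. The fiber squares whose bottom arrow is a base change of $u$ can all be made independent for $\HH^*$ \emph{if and only if $u$ is \'etale}, and for $\LH^*$ \emph{if and only if $u$ is flat} (Theorem~\ref{sharp}). Nor can finite presentation be omitted from the definition of the confined maps for $\LH^*$ (\S\ref{fp}).

The construction uses no compactifications. Let $f\colon X\to Y$ be separated and essentially of finite type. We define a bivariant class from $A$ to $B$ to be a rule that, for every $T\to Y$, integrates the sections of $A$ on $X\times_YT$ with proper support over $T$ to sections of $B$ on $T$, compatibly with change of $T$. Pullback is then tautological. The main point is that such rules are local on $X$ (Proposition~\ref{vanishing}). Locality lets us drop separation, and also gives the comparison with duality. The only finiteness needed is constructibility of the diagonal of $f$. For the remaining maps, the groups are assembled formally from those of maps with constructible diagonal.

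Several of the ideas have precedents. Proper supports go back to Verdier in topology and to Deligne \cite{De} for coherent sheaves. Residue maps on cohomology with supports were used to study base change by Sastry \cite{Sa}. Defining a class by its effect after all base changes is the device behind the operational theories of \cite{FM}. Our restriction to graphs is related to the description of $f^!$ via the diagonal in \cite{ILN}, and the formal extension in \S\ref{allmaps} resembles the construction in \cite{Yo}. The theory $\LH^*$ rests on the interpretation of Hochschild invariants as functions and distributions on derived loop spaces, as in Ben-Zvi and Nadler \cite{BN,BN2}. Exceptional functors with unrestricted derived base change are also available for ind-coherent, pro-coherent and solid sheaves \cite{GR,Sc}, and these offer another approach for maps of finite type. Their finiteness conditions exclude general localizations, which \cite{AJL} allows, and we do not use them.

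Sections~\ref{review} and~\ref{direct} construct the direct image with proper supports. The bivariant theories are defined in section~\ref{define}, and the axioms are verified in section~\ref{axioms}. Section~\ref{duality} contains the comparison with Grothendieck duality. (We make no comparison with the second, non-noetherian, setup of \cite[\S5.1]{AJL}.) Section~\ref{limits} contains the optimality results.

\section{Review of supports and families of complexes}\label{review}

\begin{num}
All schemes, ordinary or derived, are quasi-compact and quasi-separated. Derived schemes are modeled on simplicial commutative rings, and form an $\infty$-category $\Sch$. We take schemes in a fixed universe and modules in a larger one, so that $\Sch$ counts as small. Commutative diagrams in $\Sch$ come with their homotopies. Fiber products are derived unless otherwise stated. Thus a fiber square of ordinary schemes is a fiber square in $\Sch$ exactly when it is Tor-independent. For $X$ and $T$ over $Y$ we write $X_T:=X\times_YT$. A map is \emph{separated} if its underlying map of ordinary schemes is.

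Let $\D(X)$ be the stable $\infty$-category of quasi-coherent complexes on $X$. For ordinary $X$, its homotopy category is the usual $\D_{\mathsf{qc}}(X)$. All functors are derived. For every map $f$, the functor $f_*$ preserves colimits, satisfies the projection formula, and commutes with base change \cite[\S3.4.2]{SAG}. Its right adjoint is denoted $f^\times$.
\end{num}

\begin{num}\label{supports}
A closed subset of $X$ is constructible if and only if its complement is quasi-compact. A \emph{support} is a union $\Theta$ of closed constructible sets. The functor $\Gamma_\Theta$ is the filtered colimit of the local cohomology functors $\Gamma_Z$, for closed constructible $Z\subset\Theta$. A complex $M$ is \emph{supported on} $\Theta$ if $\Gamma_\Theta M\to M$ is invertible, and $\Gamma_\Theta$ is right adjoint to the inclusion of such complexes. There are standard identifications
\begin{equation}\label{gamma}
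\begin{aligned}
\Gamma_\Theta M&=\Gamma_\Theta\CO\otimes M,&\qquad \Gamma_\Theta\Gamma_{\Theta'}&=\Gamma_{\Theta\cap\Theta'},\\
q^*\Gamma_\Theta&=\Gamma_{q^{-1}\Theta}\,q^*,& \Gamma_\Theta q_*&=q_*\Gamma_{q^{-1}\Theta}.
\end{aligned}
\end{equation}
If $\Theta$ is contained in a quasi-compact open $j\colon U\to X$, then $\Gamma_\Theta=j_*j^*\Gamma_\Theta$ (\emph{excision}).

Let $j_i\colon X_i\to X$ ($1\le i\le m$) be quasi-compact opens covering $X$. Tensoring the triangles $\Gamma_{X\setminus X_i}\CO\to\CO\to j_{i*}\CO$ gives a finite filtration of $\CO_X$ with quotients
\begin{equation}\label{strata}
j_{J*}j_J^*\Gamma_{C_J}\CO_X\qquad(\emptyset\ne J\subset\{1,\dots,m\}).
\end{equation}
Here $j_J$ is the inclusion of $\bigcap_{i\in J}X_i$, and $C_J:=X\setminus\bigcup_{i\notin J}X_i$.
\end{num}

\begin{num}\label{families}
Let $V\colon\mathsf J\to\Sch$ be a small diagram. A \emph{family} on $V$ consists of complexes $F_x\in\D(V_x)$ and coherently transitive maps $a^*F_x\to F_{x'}$, one for each arrow $a\colon x'\to x$. These transition maps \emph{need not be invertible}. Formally, a family is a section of the cocartesian fibration over $\mathsf J^{\rm op}$ classified by $x\mapsto\D(V_x)$. Families form a stable $\infty$-category, with limits, colimits and tensor products computed termwise.

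Suppose a termwise functor commutes with the $a^*$ and has a right adjoint at each index. Then the functor it induces on families has a right adjoint, computed termwise \cite[dual of Proposition 7.3.2.6]{HA}. We use this in three cases.

\begin{itemize}
\item A map of diagrams $q\colon V\to V'$ gives adjoint functors $q^*\dashv q_*$.
\item If the naturality squares of $q$ are fiber squares, then $q_*$ has a right adjoint $q^\times$.
\item A \emph{support system} $\Theta$, that is, supports $\Theta_x\subset V_x$ with $a^{-1}\Theta_x\subset\Theta_{x'}$, gives a functor $\Gamma_\Theta$, right adjoint to the inclusion of the families supported on $\Theta$.
\end{itemize}
The identifications \eqref{gamma} hold for families, since the natural maps are termwise invertible. All these functors commute with reindexing along a functor $\mathsf J'\to\mathsf J$.
\end{num}

\begin{num}
For a map $X\to Y$, let $\F_{X/Y}$ be the category of families on the diagram $T\mapsto X_T$, indexed by $T\in\Sch/Y$. Set $\F_Y:=\F_{Y/Y}$. The inverse images of a complex $A\in\D(X)$ form a \emph{constant} family in $\F_{X/Y}$, again denoted $A$. The functor $\D(Y)\to\F_Y$ is left adjoint to evaluation at $T=Y$, and hence is fully faithful. Direct images along $Y$-maps preserve constant families, by base change.

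A map $u\colon Y'\to Y$ gives, by reindexing, a functor $u^\circ\colon\F_Y\to\F_{Y'}$, which is $u^*$ on constant families. We also have functors
\begin{align*}
r&\colon\F_X\to\F_{X/Y},& (rG)_T&:=G_{X_T},\\
\gamma^*&\colon\F_{X/Y}\to\F_X,& (\gamma^*F)_T&:=\gamma_T^*F_T,
\end{align*}
where $\gamma_T\colon T\to X_T$ is the graph of $T\to X$. Both preserve constant families.

Call $G\in\F_Y$ \emph{negligible} if $\RHom(G,B)=0$ for all $B\in\D(Y)$. Negligible families are closed under colimits and extensions.

A \emph{flat monomorphism} is a flat map $j\colon U\to Y$ whose diagonal is an isomorphism. For such $j$, let $\Psi^j_T\subset T$ be the union of the closed constructible subsets of $T$ that map into $j(U)$. This defines a support system $\Psi^j$ for $\F_Y$.
\end{num}

\begin{lem}\label{graph}
Let $G\in\F_Y$ and $B\in\D(Y)$.

{\rm(a)} For any $X\to Y$, the functor $\gamma^*$ is left adjoint to $r$.

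{\rm(b)} For $u\colon Y'\to Y$ and $C\in\D(Y')$, $\RHom(G,u_*C)=\RHom(u^\circ G,C)$.

{\rm(c)} If $j_i\colon Y_i\to Y$ is a finite cover by quasi-compact opens and each $j_i^\circ G$ is negligible, then $G$ is negligible.

{\rm(d)} If $j\colon U\to Y$ is a flat monomorphism and $G$ is supported on $\Psi^j$, then $j^\circ\colon\RHom(G,B)\to\RHom(j^\circ G,j^*B)$ is an isomorphism.

{\rm(e)} If $p\colon P\to Y$ is a finite product of projective spaces over $Y$, and $F\in\F_{P/Y}$, then
\[
\RHom(p_*F,B)=\RHom(F,p^\times B)=\RHom(\gamma^*F,p^\times B),
\]
with $p^\times B\in\D(P)$ regarded as a constant family.
\end{lem}

\begin{proof}
(a) The forgetful functor $\Sch/X\to\Sch/Y$ is left adjoint to base change. The unit is $\gamma_T$, and the counit is the projection $X_T\to T$. Define $\gamma^*r\to\id$ by the transition maps along the $\gamma_T$. Define $F\to r\gamma^*F$ at $T$ by applying $\gamma_{X_T}^*$ to the transition map of $F$ along $X_T\to T$. The two triangle identities follow from those of the first adjunction.

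(b) This follows from $u^*\dashv u_*$ and (a), because $\gamma^*u^*=u^\circ$.

(c) By \eqref{strata}, $B$ is a finite extension of direct images from the $Y_i$. Apply (b).

(d) The cone $Q$ of $B\to j_*j^*B$ satisfies $j^*Q=0$. By flatness, its stalks along $j(U)$ vanish. So the stalks of $Q_T$ along $\Psi^j_T$ vanish, and $\Gamma_{\Psi^j}Q=0$. Hence $\RHom(G,Q)=0$, and (b) applies.

(e) By Serre duality on projective space, $p^\times$ commutes with arbitrary base change (see also \cite[\S6.4.2]{SAG}). So the termwise right adjoint of $p_*$ takes the constant family $B$ to the constant family $p^\times B$. This gives the first equality, and (a) gives the second.
\end{proof}

\section{Direct images with proper supports}\label{direct}

\begin{num}\label{classes}
A map $f\colon X\to Y$ is \emph{admissible} if the image of its diagonal is constructible in $X\times_YX$. Maps essentially of finite type are admissible, since locally the diagonal is cut out by finitely many equations. Admissibility is preserved by base change. It is preserved by composition, since $X\times_YX\to X\times_WX$ is a base change of the diagonal of $Y\to W$.

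Let $f$ be separated. A closed constructible $Z\subset X$ is \emph{proper over $Y$} if, for every $T\to Y$, every closed constructible subset of its inverse image $Z_T\subset X_T$ has closed constructible image in $T$. This property is preserved by finite unions, by base change, and by passage to closed constructible subsets.

Call $f$ \emph{confined} if it is separated and admissible, and $X$ itself is proper over $Y$. All these notions depend only on the underlying ordinary schemes. Proper maps of finite presentation are confined, by Chevalley's theorem.
\end{num}

\begin{lem}\label{proper}
Let $f\colon X\to Y$ be separated.

{\rm(a)} For a quasi-compact open $U\subset X$, the subsets of $U$ that are proper over $Y$ are exactly the subsets of $X$ that are proper over $Y$ and contained in $U$.

{\rm(b)} Let $g\colon Y\to W$ be separated and admissible. A closed constructible $Z\subset X$ is proper over $W$ if and only if $Z$ is proper over $Y$ and $f(Z)$ is proper over $W$.
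\end{lem}

\begin{proof}
(a) The only issue is whether a set $Z\subset U$ proper over $Y$ is closed in $X$. Every closed subset of $Z_T$ is a filtered intersection of closed constructible ones. Taking images in $T$ commutes with such intersections, because the fibers are quasi-compact. So $Z$, with its reduced structure, is universally closed over $Y$. As $f$ is separated, $Z$ is closed in $X$.

(b) Sufficiency is immediate. Suppose $Z$ is proper over $W$. For $T\to Y$, the map $X\times_YT\to X\times_WT$ is a base change of the diagonal of $g$, so it is a homeomorphism onto a closed constructible set. Hence $Z$ is proper over $Y$, and in particular $f(Z)$ is closed and constructible. For $T\to W$, a closed constructible $K\subset f(Z)_T$ is the image of $Z_T\cap f_T^{-1}K$. So the image of $K$ in $T$ is closed and constructible.
\end{proof}

It follows that confined maps are stable under composition and base change, and that a $Y$-map between schemes confined over $Y$ is confined.

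For separated $f$ and quasi-compact open $U\subset X$, let $\Phi_{U,T}\subset X_T$ be the union of the subsets of $U_T$ that are proper over $T$. By (a), $\Phi_U$ is a support system for $\F_{X/Y}$, and
\[
\Phi_U\cap\Phi_{U'}=\Phi_{U\cap U'}.
\]
The analogous formula for unions fails, already for the standard cover of $\PP^1$. The next result says that the failure cannot be detected by maps to constant families. Its proof is patterned on that of Chow's lemma.

\begin{prop}\label{vanishing}
Let $f\colon X\to Y$ be separated, and let $X_1,\dots,X_m$ be quasi-compact opens covering $X$. If $F\in\F_{X/Y}$ is supported on $\Phi_X$, and $\Gamma_{\Phi_{X_i}}F=0$ for all $i$, then $f_*F$ is negligible.
\end{prop}

\begin{proof}
By Lemma~\ref{graph}(c) we may assume $Y$ affine. After refining the cover, we may assume the $X_i$ affine. The hypotheses on $F$ are preserved by tensoring with a constant family. So by \eqref{strata} we may assume, for some $J\neq\emptyset$, that $F=j_*j^*F$ and that each $F_T$ is supported on $C_T$, where
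\[
j\colon W:=\bigcap_{i\in J}X_i\hookrightarrow X,\qquad C:=X\setminus\bigcup_{i\notin J}X_i.
\]

By separation, $X_i\cap X_l$ is affine, and $\pi_0\CO(X_i\cap X_l)$ is generated over $\pi_0\CO(X_l)$ by $\pi_0\CO(X_i)$. Finitely many elements suffice, because $X_i\cap X_l\to X_l$ is of finite type. Choosing such elements for all $l$, we get a $Y$-map $h_i\colon X_i\to\Aff_Y^{n_i}$ whose graph is closed in $X\times_Y\Aff_Y^{n_i}$. The graph is also closed and constructible in $X_i\times_Y\PP_Y^{n_i}$. Therefore the union $\Lambda_i$ of the graph with the complement of
\[
(X\times_Y\Aff_Y^{n_i})\cup(X_i\times_Y\PP_Y^{n_i})
\]
is closed and constructible in $X\times_Y\PP_Y^{n_i}$.

Let $p\colon P\to Y$ be the product of the $\PP_Y^{n_i}$ for $i\in J$, and let $h:=(h_i)\colon W\to P$. Let $P_i\subset P$ be the inverse image of $\Aff_Y^{n_i}$, and let $\iota$ be the inclusion of $P^\circ:=\bigcup_{i\in J}P_i$ in $P$. Let $\Lambda\subset X\times_YP$ be the closed constructible set of points lying over $C$ and over $\Lambda_i$ for every $i\in J$. By construction:

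\smallskip
$(*)$ \emph{A point of $\Lambda$ lies over $X_i$ $(i\in J)$ if and only if it lies over $P_i$. In particular, $\Lambda$ lies over $P^\circ$.}
\smallskip

We have $f_*F=p_*h_*j^*F$. By Lemma~\ref{graph}(e), it suffices to show that $G:=\gamma^*h_*j^*F\in\F_P$ is negligible.

Fix $a\colon T\to P$, and let $\Lambda_a\subset X_T$ be the inverse image of $\Lambda$. By base change, $G_T$ is obtained by pulling $F_T$ back along $W\times_PT\to X_T$ and pushing forward to $T$. The sets $\Lambda_a$ and $C_T$ have the same inverse image in $W\times_PT$. So in this description we may replace $F_T$ by $\Gamma_{\Lambda_a}F_T$. The latter is the colimit of the $\Gamma_ZF_T$, where $Z$ runs through the subsets of $\Lambda_a$ proper over $T$.

By $(*)$, the image of such a $Z$ in $T$ is a closed constructible subset of $a^{-1}P^\circ$. Hence $G$ is supported on $\Psi^\iota$. If moreover $a(T)\subset P_i$, then $(*)$ gives $Z\subset\Phi_{X_i,T}$, so that $\Gamma_ZF_T=0$. Hence $G$ restricts to zero on each $P_i$. By Lemma~\ref{graph}(c) and (d), $G$ is negligible.
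\end{proof}

\begin{num}\label{fc}
Let $f\colon X\to Y$ be any map. Let $\CU$ be the ordered set of quasi-compact opens of $X$ that are separated over $Y$. An \emph{atlas} for $f$ is an ordered set $I$ with binary meets, together with a meet-preserving map $I\to\CU$, $i\mapsto U_i$, such that the $U_i$ cover $X$. Thus $\CU$ is the final atlas. A separated map has the one-element atlas $\{X\}$.

Let $\Tw(I)$ be the set of pairs $(i,i')$ with $i\le i'$, ordered by
\[
(i,i')\le(l,l')\iff i\le l\le l'\le i'.
\]
Define a colimit-preserving functor $f_c^I\colon\F_X\to\F_Y$ by
\begin{equation}\label{deffc}
(f_c^IF)_T:=\colim_{(i,i')\in\Tw(I)}\ q_*\Gamma_{\Phi_{U_i,T}}F_{U_{i',T}}\,,
\end{equation}
where $q\colon U_{i',T}:=U_{i'}\times_YT\to T$ is the projection. In detail, the $U_{i',T}$ form a diagram of $X$-schemes indexed by $\Tw(I)^{\rm op}\times\Sch/Y$, and the $\Phi_{U_i,T}$ form a support system on it. We reindex $F$ to this diagram and apply the functors $\Gamma_\Phi$ and $q_*$ of \S\ref{families}. The result is a functor $\Tw(I)\to\F_Y$, whose colimit is $f_c^IF$.

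For a separated map with its one-element atlas, $f_c^IF=f_*\Gamma_{\Phi_X}rF$.
\end{num}

\begin{prop}\label{atlas}
For every atlas $I$ and every $A\in\D(X)$, the natural map $f_c^IA\to f_c^{\CU}A$ has negligible cone.
\end{prop}

\begin{proof}
Let $M\colon\Tw(\CU)\to\F_Y$ be the functor whose colimit is $f_c^\CU A$. The first projection $s\colon\Tw(\CU)\to\CU$ is a cartesian fibration whose fibers have final objects. So $s$ is cofinal, and right Kan extension along $s$ is computed by limits over the fibers. By excision, $M$ inverts the arrows in the fibers. Hence $M=Ns$, where $N$ is its right Kan extension. Since $\Tw(I)\to I$ is also cofinal, the map in question is
\[
\colim_{i\in I}N(U_i)\to\colim_{U\in\CU}N(U).
\]
For fixed $U\in\CU$, evaluation at the pairs $(V,U)$ gives $N(V)=(f|_U)_*\Gamma_{\Phi_V}A$, functorially in $V\subset U$.

Let $\CV\subset\CU$ consist of the opens contained in some $U_i$. For $V\in\CV$, the set $\{i\mid V\subset U_i\}$ is nonempty and closed under meets, hence contractible. So $I\to\CV$ is cofinal, and
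\[
\colim_{i\in I}N(U_i)=\colim_{V\in\CV}N(V)=\colim_{U\in\CU}\ \colim_{V\in\CV,\,V\subset U}N(V).
\]
Our cone is therefore a colimit of families $(f|_U)_*F^U$, where $F^U\in\F_{U/Y}$ is the cone of
\[
\colim_{V\in\CV,\,V\subset U}\Gamma_{\Phi_V}A\to\Gamma_{\Phi_U}A.
\]
This $F^U$ is supported on $\Phi_U$. Let $V_0\in\CV$ be contained in $U$. The map $V\mapsto V\cap V_0$, onto the set of quasi-compact opens of $V_0$, is a right adjoint and hence cofinal. So $\colim_V\Gamma_{\Phi_{V\cap V_0}}A=\Gamma_{\Phi_{V_0}}A$, that is, $\Gamma_{\Phi_{V_0}}F^U=0$. Finitely many such $V_0$ cover $U$, and Proposition~\ref{vanishing} applies.
\end{proof}

\begin{num}\label{formal}
We record four formal properties. Throughout, $f\colon X\to Y$ is admissible, with atlas $(U_i)_{i\in I}$.

\smallskip
(i) \emph{Composition.} Let $g\colon Y\to W$ be admissible, with atlas $(V_j)_{j\in J}$. The opens $U_i\cap f^{-1}V_j$ form an atlas $I\times J$ for $gf$. There is an isomorphism, natural in the atlases and associative,
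\[
(gf)_c^{I\times J}\iso g_c^Jf_c^I.
\]
To see this, consider the maps of diagrams
\[
(U_{i'}\cap f^{-1}V_{j'})\times_WT\xrightarrow{\ q\ }V_{j'}\times_WT\xrightarrow{\ q'\ }T.
\]
Direct image and local cohomology preserve colimits, and $\Tw(I)\times\Tw(J)=\Tw(I\times J)$. So $g_c^Jf_c^IF$ is the colimit over $\Tw(I\times J)$ of $q'_*\Gamma_{\Theta'}q_*\Gamma_\Theta F$. Here $\Theta'=\Phi_{V_j}$, and $\Theta$ is the union of the sets that lie over $U_i$ and are proper over $V_{j'}\times_WT$. By Lemma~\ref{proper}(b),
\[
\Theta\cap q^{-1}\Theta'=\Phi_{U_i\cap f^{-1}V_j},
\]
the right side being formed relative to $W$. Now \eqref{gamma} gives the isomorphism.

It is obtained from the unique map $q_*\Gamma_{\Theta\cap q^{-1}\Theta'}\to\Gamma_{\Theta'}q_*\Gamma_\Theta$ over $q_*\Gamma_\Theta$. For three maps, with supports $\Theta,\Theta',\Theta''$, let $\Xi$ be the intersection of the inverse images of these supports. Both composite isomorphisms come from maps
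\[
q'_*q_*\Gamma_\Xi\to\Gamma_{\Theta''}q'_*\Gamma_{\Theta'}q_*\Gamma_\Theta.
\]
Each is the unique lift of $q'_*$ applied to the unique map $q_*\Gamma_\Xi\to\Gamma_{\Theta'}q_*\Gamma_\Theta$ over $q_*\Gamma_\Theta$. This proves associativity.

\smallskip
(ii) \emph{Base change.} Consider a fiber square in $\Sch$
\begin{equation}\label{square}
\begin{CD}
X'@>v>>X\\
@Vf'VV @VVfV\\
Y'@>>u>Y.
\end{CD}
\end{equation}
Give $f'$ the atlas $(v^{-1}U_i)$. Since $X'\times_{Y'}T=X\times_YT$, we have $u^\circ f_c=f'_cv^\circ$. This identification is only a reindexing, so it is transitive and compatible with (i).

\smallskip
(iii) \emph{Linearity.} For $C\in\D(Y)$, the projection formula and \eqref{gamma} give $f_c(F\otimes f^*C)=f_cF\otimes C$, compatibly with (i) and (ii).

\smallskip
(iv) \emph{Confined maps.} Give a confined map $u\colon Y'\to Y$ its one-element atlas. Then $u_c=u_*r$, so $u_c=u_*$ on constant families. The transition maps along $Y'_T\to T$ define a natural map
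\[
\eta\colon G\to u_cu^\circ G\qquad(G\in\F_Y),
\]
which is the usual unit on constant families. For the square \eqref{square}, (i) and (ii) give
\[
u_cu^\circ f_c=u_cf'_cv^\circ=(fv)_cv^\circ=f_cv_cv^\circ,
\]
and under this identification
\begin{equation}\label{eta}
\eta_{f_cF}=f_c(\eta_F).
\end{equation}
Indeed, let $\bar v$ be the map of diagrams $U_{i',T}\times_YY'\to U_{i',T}$. Write $F_0$ and $F_1$ for the reindexings of $F$ to its target and source. Before taking the colimit in \eqref{deffc}, both sides of \eqref{eta} are $q_*$ applied to a map
\[
\Gamma_\Phi F_0\to\bar v_*\Gamma_{\bar v^{-1}\Phi}F_1=\Gamma_\Phi\bar v_*F_1
\]
lifting the transition map $F_0\to\bar v_*F_1$. Such a lift is unique, by the universal property of $\Gamma_\Phi$.
\end{num}

\section{Defining the bivariant theories}\label{define}

\begin{num}\label{groups}
For admissible $f\colon X\to Y$, $A\in\D(X)$ and $B\in\D(Y)$, set
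\[
\BB_f(A,B):=\bigoplus_{n\in\ZZ}\Hom_{\F_Y}(f_cA,B[n]).
\]
By Proposition~\ref{atlas}, this graded group does not depend on the atlas. For confined $f$ it is $\Ext^*(f_*A,B)$. In particular $\BB_{\id}(A,B)=\Ext^*(A,B)$. From \S\ref{formal} we get the following operations, which can be computed with any atlases.

\smallskip
\textbf{Composition.} For $\alpha\in\BB_f(A,B)$ and $\beta\in\BB_g(B,C)$, let $\beta\circ\alpha\in\BB_{gf}(A,C)$ be the Yoneda composite of $\beta$ and $g_c(\alpha)$.

\textbf{Pullback.} For a fiber square \eqref{square}, let $u^\star\alpha:=u^\circ(\alpha)\in\BB_{f'}(v^*A,u^*B)$. When $f=\id$, this is $u^*\alpha$.

\textbf{Pushforward.} For confined $k$, admissible $g$, and $\alpha\in\BB_{gk}(k^*B,C)$, let $k_\star\alpha\in\BB_g(B,C)$ be the composite of $\alpha$ with $g_c(\eta)\colon g_cB\to g_ck_ck^*B$.

\smallskip
There is also a class $\alpha\otimes C\in\BB_f(A\otimes f^*C,B\otimes C)$ for $C\in\D(Y)$. Its formation commutes with composition and pullback.

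For confined $k$, let $\tau_k\in\BB_k(A,k_*A)$ be the class of the identity map. It is natural in $A$, transitive in $k$, and stable under pullback via the base-change isomorphism for $k_*$.
\end{num}

\begin{num}\label{allmaps}
Now let $f\colon X\to Y$ be arbitrary. Let $\mathsf Z(f)$ be the homotopy category of those $X$-schemes $i\colon Z\to X$ for which $i$ is confined and $fi$ is admissible. Its arrows are confined. Using pushforwards as transition maps, set
\[
\BB_f(A,B):=\colim_{Z\in\mathsf Z(f)}\BB_{fi}(i^*A,B),
\]
a colimit of graded abelian groups. If $f$ is admissible then $X$ is final in $\mathsf Z(f)$, and nothing has changed. Write $[Z,\alpha]$ for the generators, and define
\begin{equation}\label{extend}
\begin{gathered}
{}[Z',\beta]\circ[Z,\alpha]:=[Z\times_YZ',\ \beta\circ i'^\star\alpha],\\
u^\star[Z,\alpha]:=[Z\times_YY',\ u^\star\alpha],\qquad k_\star[Z,\alpha]:=[Z,\alpha].
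\end{gathered}
\end{equation}
Here $i'$ is the map $Z'\to Y$. In the last formula, $Z$ is regarded on the right as a scheme over the target of $k$.
\end{num}

\begin{prop}\label{identities}
These operations are well defined for all maps in $\Sch$. Composition is associative and unital, and pullback and pushforward are transitive. With primes denoting base changes, the following identities hold whenever their terms are defined:
\begin{align}
k_\star(\beta\circ\alpha)&=\beta\circ k_\star\alpha,\label{i12}\\
u^\star(\beta\circ\alpha)&=u^\star\beta\circ u'^\star\alpha,\label{i13}\\
u^\star k_\star\alpha&=k'_\star u^\star\alpha,\label{i23}\\
(k_\star\beta)\circ\alpha&=k'_\star(\beta\circ k^\star\alpha).\label{i123}
\end{align}
For confined $k$ and any $g$, composition with $\tau_k$ is an isomorphism
\begin{equation}\label{tau}
\BB_g(k_*A,C)\iso\BB_{gk}(A,C).
\end{equation}
\end{prop}

\begin{num}\label{data}
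Fix a scheme $S$, and set $H:=\bigoplus_iH^i(S,\CO_S)$. Let $\sS$ be a category with a final object, and with confined maps and independent squares as in \cite[\S2.1]{FM}. Let $\ell\colon\sS\to\Sch/S$ be a functor taking confined maps to confined maps, and independent squares to fiber squares. We omit $\ell$ from the notation.

As in \cite[\S3.2]{AJL}, a \emph{coefficient system} consists of complexes $\CH_X\in\D(X)$ and maps $f^\sharp\colon f^*\CH_Y\to\CH_X$, with $\id^\sharp=\id$ and $(gf)^\sharp=f^\sharp\circ f^*g^\sharp$. We require $u^\sharp$ and $v^\sharp$ to be invertible for every independent square \eqref{square}.

Attach to $f\colon X\to Y$ the group $\BB_f(\CH_X,\CH_Y)$. For $\alpha$ and $\beta$ of degrees $m$ and $n$, define product, pushforward and pullback by
\begin{gather*}
\alpha\cdot\beta:=(-1)^{mn}\beta\circ\alpha,\qquad
k_\bullet\alpha:=k_\star(\alpha\circ k^\sharp),\\
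u^\bullet\alpha:=u^\sharp\circ u^\star\alpha\circ(v^\sharp)^{-1}.
\end{gather*}
\end{num}

\begin{thm}\label{procedure}
For every coefficient system, these groups and operations form a bivariant theory with units on $\sS$, with values in symmetric graded $H$-modules.
\end{thm}

\begin{num}\label{loops}
For an ordinary $S$-scheme $X$, let
\[
LX:=X\times_{X\times_SX}X
\]
be its derived loop space, with first projection $\pi_X\colon LX\to X$. The map $\pi_X$ is an isomorphism on underlying ordinary schemes. So it is affine and confined, and $Lf$ is admissible or confined whenever $f$ is. Since limits commute, $L$ takes Tor-independent fiber squares to fiber squares.

The \emph{Hochschild complex} is $\CH_X:=\pi_{X*}\CO_{LX}$, and $f^\sharp$ is the map induced by $Lf$. For $X$ flat over $S$, base change identifies $\CH_X$ with the complex $\delta^*\delta_*\CO_X$ of \cite{AJL}, where $\delta$ is the diagonal. It identifies $f^\sharp$ with the usual map.

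For $u\colon Y'\to Y$, the map $u^\sharp$ is invertible if and only if $LY'\to Y'\times_YLY$ is. The latter map is surjective, and is a base change of the diagonal of $u$. So $u^\sharp$ is invertible when $u$ is essentially \'etale, as is well known (\cite{WG}, \cite[Theorem 1.7]{AJL2}). Set
\[
\HH^*(f):=\BB_f(\CH_X,\CH_Y),\qquad \LH^*(f):=\BB_{Lf}(\CO_{LX},\CO_{LY}).
\]
\end{num}

\begin{thm}\label{main}
Let $S$ be a quasi-compact quasi-separated scheme. Let $\sS$ be the category of all quasi-compact quasi-separated $S$-schemes and all $S$-maps, with the proper maps of finite presentation as confined maps. Then $\HH^*$ and $\LH^*$ are bivariant theories with units on $\sS$, with values in symmetric graded $H$-modules, as follows.

{\rm(a)} The independent squares for $\HH^*$ are the Tor-independent fiber squares with $u^\sharp$ and $v^\sharp$ invertible. They include all fiber squares with essentially \'etale bottom arrow.

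{\rm(b)} The independent squares for $\LH^*$ are all the Tor-independent fiber squares. Its cohomology $\LH^*(\id_X)$ is the Hochschild homology ring $H^*(X,\CH_X)$.

{\rm(c)} There are maps $\rho\colon\LH^*(f)\to\HH^*(f)$ preserving units, products, pushforwards, and the pullbacks in {\rm(a)}. They are bijective for $f\colon X\to S$.
\end{thm}

These three statements are proved in the next section.

\section{Verifying the axioms}\label{axioms}

\begin{num}
\emph{Proof of Proposition~\ref{identities}.} Suppose first that the maps indexing the groups are admissible. Associativity follows from \S\ref{formal}(i), and unitality from $\id_c=\id$. Transitivity of pullback and \eqref{i13} follow from \S\ref{formal}(ii). Identity \eqref{i12} follows from the definitions and \S\ref{formal}(i). Transitivity of pushforward and \eqref{i23} hold because the unit $B\to k_*k^*B$ is transitive and commutes with base change. The isomorphism \eqref{tau} expresses the equality $(gk)_cA=g_ck_*A$.

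For \eqref{i123}, let $\alpha\colon f_cA\to B$ and $\beta\colon h_ck_ck^*B\to C$, with shifts suppressed. Naturality of $\eta$ and \eqref{eta} give an equality of maps in $\F_Y$,
\[
\eta_B\,\alpha=k_c(k^\circ\alpha)\,\eta_{f_cA}=k_c(k^\circ\alpha)\,f_c(\eta_A).
\]
Applying $h_c$ and composing with $\beta$ yields \eqref{i123}.

Now consider arbitrary maps. The schemes on the right in \eqref{extend} lie in the required index categories, because confined maps and admissible maps are stable under composition and base change. The composition formula respects transition maps in $Z$ by \eqref{i23} and \eqref{i12}, and in $Z'$ by \eqref{i123}. The pullback formula respects them by \eqref{i23}. So the operations are well defined, and they extend the earlier ones.

Each identity can be checked on generators. Transitivity of pushforward, \eqref{i12} and \eqref{i23} are immediate from \eqref{extend}. In each remaining identity the two sides are carried by the same iterated fiber product. The classes they carry agree by associativity, \eqref{i13} and transitivity of pullback in the admissible case. For instance, for generators $[Z',\beta]$ and $[Z,\alpha]$, both sides of \eqref{i123} equal $[Z\times_YZ',\,\beta\circ(ki')^\star\alpha]$.

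Finally, let $k\colon X\to Y$ be confined. The functor $Z\mapsto X\times_YZ$ is right adjoint to the forgetful functor $\mathsf Z(gk)\to\mathsf Z(g)$, so it is cofinal. Hence \eqref{tau} is the colimit over $\mathsf Z(g)$ of the maps $\beta\mapsto\beta\circ i^\star\tau_k$. These are bijective by the admissible case.\qed
\end{num}

\begin{num}
\emph{Proof of Theorem~\ref{procedure}.} The categories $\F_Y$ are linear over $\D(S)$, and so are the functors $u^\circ$ and $f_c$, by \S\ref{formal}(iii). Hence the groups are symmetric graded $H$-modules, and the operations are graded $H$-linear in each variable. These properties pass to the colimits in \S\ref{allmaps}. The identity maps of the $\CH_X$ are units, and pullback preserves them.

We check the seven axioms of \cite[\S2.2]{FM}. Associativity $(A_1)$ follows from that of composition. In the other axioms, the sign in the product is the same on both sides.

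$(A_2)$: By \eqref{i123} over an identity map,
\[
l_\bullet k_\bullet\alpha=l_\star\big(k_\star(\alpha\circ k^\sharp)\circ l^\sharp\big)
=l_\star k_\star(\alpha\circ k^\sharp\circ k^*l^\sharp)=(lk)_\bullet\alpha.
\]

$(A_3)$: This follows from \eqref{i13} and the transitivity of $(-)^\star$ and $(-)^\sharp$.

$(A_{12})$: This is \eqref{i12}.

$(A_{13})$: This follows from \eqref{i13}, since the two middle factors $(v^\sharp)^{-1}$ and $v^\sharp$ cancel.

$(A_{23})$: Let $X\xrightarrow{k}Y\to W$ be pulled back along $u\colon W'\to W$, with projections $v\colon Y'\to Y$ and $w\colon X'\to X$. By Proposition~\ref{identities},
\[
u^\bullet k_\bullet\alpha=k'_\star\big(u^\sharp\circ u^\star\alpha\circ w^*k^\sharp\circ k'^*(v^\sharp)^{-1}\big).
\]
Transitivity gives $w^\sharp\circ w^*k^\sharp=k'^\sharp\circ k'^*v^\sharp$. So the right side equals $k'_\bullet u^\bullet\alpha$.

$(A_{123})$: For an independent square with confined bottom arrow $k$ and top arrow $k'$, \eqref{i123} gives
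\[
k_\bullet\beta\circ\alpha=k'_\star(\beta\circ k^\sharp\circ k^\star\alpha)
=k'_\star(\beta\circ k^\bullet\alpha\circ k'^\sharp)=k'_\bullet(\beta\circ k^\bullet\alpha).
\]
This completes the proof.\qed

\smallskip
For later use, let $k_\sharp\colon\CH_Y\to k_*\CH_X$ be adjoint to $k^\sharp$. Then \eqref{i12} gives
\begin{equation}\label{push}
k_\bullet(\beta\circ\tau_k)=\beta\circ k_\sharp,
\end{equation}
and by \eqref{tau} this formula determines $k_\bullet$.
\end{num}

\begin{num}
\emph{Proof of Theorem~\ref{main}.} For (a), apply Theorem~\ref{procedure} with $\ell$ the inclusion and the Hochschild complexes as coefficients. For (b), take $\ell=L$ and the coefficients $\CO_{LX}$, for which every map $(-)^\sharp$ is invertible. Then $\LH^*(\id_X)=H^*(LX,\CO)=H^*(X,\CH_X)$.

For (c), use \eqref{tau} to define $\rho\colon\BB_{Lf}(A,B)\to\BB_f(\pi_{X*}A,\pi_{Y*}B)$ by
\begin{equation}\label{rho}
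\rho(\alpha)\circ\tau_{\pi_X}=\tau_{\pi_Y}\circ\alpha.
\end{equation}
By uniqueness, $\rho$ preserves identities and composition. By naturality of $\tau$, it equals $\pi_{X*}$ when $f=\id_X$. By transitivity of $\tau$, it takes $\tau_{Lk}$ to $\tau_k$. So \eqref{push} shows that it preserves pushforwards.

For a square as in (a), we have $LY'=Y'\times_YLY$ and $LX'=X'\times_XLX$. Hence $u^\star\tau_{\pi_Y}=(u^\sharp)^{-1}\circ\tau_{\pi_{Y'}}$, and similarly for $X$. Applying $u^\star$ to \eqref{rho} now gives $u^\bullet\rho(\alpha)=\rho((Lu)^\star\alpha)$. Finally, $\pi_S$ is an isomorphism, so $\rho$ is bijective when $Y=S$.\qed
\end{num}

\section{Comparison with Grothendieck duality}\label{duality}

\begin{num}\label{shriek}
Let $f\colon X\to Y$ be admissible. The functor $f_c\colon\D(X)\to\F_Y$ preserves colimits, so it has a right adjoint. Let $f^!\colon\D(Y)\to\D(X)$ be the restriction of that adjoint. Then $\BB_f(A,B)=\Ext^*(A,f^!B)$, and in particular
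\[
\HH^*(f)=\Ext^*_{\CO_X}(\CH_X,f^!\CH_Y).
\]

For a square \eqref{square}, Lemma~\ref{graph}(b) and \S\ref{formal}(ii) give $v_*f'^!=f^!u_*$. Take $u=\pi_Y$. Then $X'$ is the relative spectrum of $f^*\CH_Y$, and $f^!\CH_Y=v_*f'^!\CO$ is a module over that algebra. Applying \eqref{tau} to the confined map $LX\to X'$ gives
\[
\LH^*(f)=\Ext^*_{f^*\CH_Y}(\CH_X,f^!\CH_Y).
\]

We now identify $f^!$ with the classical functor. Call a class $t\in\BB_f(E,B)$ of degree $0$ \emph{universal} if the corresponding map $E\to f^!B$ is invertible. Equivalently, $t\circ-\colon\Ext^*(A,E)\to\BB_f(A,B)$ is bijective for all $A$.
\end{num}

\begin{lem}\label{local}
{\rm(a)} For confined $k$, the counit $k_*k^\times B\to B$ defines a universal class $t_k\in\BB_k(k^\times B,B)$. If $t\in\BB_g(B,C)$ is universal, so is $t\circ t_k$.

{\rm(b)} Let $j\colon U\to Y$ be a flat monomorphism. For admissible $f\colon X\to U$, the map $j^\star\colon\BB_{jf}(A,B)\to\BB_f(A,j^*B)$ is bijective. So there is a unique $e_j\in\BB_j(j^*B,B)$ with $j^\star e_j=\id$. This class is universal, natural in $B$, transitive in $j$, and stable under pullback and tensoring.

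{\rm(c)} For the projection $p\colon P=\PP^n_Y\to Y$ and a flat monomorphism $j\colon U\to P$, the class $t_p\circ e_j$ is universal.
\end{lem}

\begin{proof}
(a) follows from \eqref{tau} and the adjunction $k_*\dashv k^\times$.

(b) A subset proper over $T$, in an open part of $X\times_YT$, has image contained in $\Psi^j_T$. So $(jf)_cA$ is supported on $\Psi^j$, and Lemma~\ref{graph}(d) gives bijectivity. Each property of $e_j$ is checked by pulling back along the monomorphism concerned.

(c) Set $G:=j_cA\in\F_P$. We must show that composition with $t_p$ is an isomorphism $\RHom(G,p^\times B)\to\RHom(p_*rG,B)$. By Lemma~\ref{graph}(e), it is the map induced by the counit $\gamma^*rG\to G$. Both of these families are supported on $\Psi^j$. So by Lemma~\ref{graph}(d), it suffices to show that the counit is invertible at each $a\colon T\to U$.

Let $s\colon T\to U\times_YT$ be the graph of $a$. Let $\Theta$ be the union of the subsets of $U\times_YT$ that are proper over $P\times_YT$. By base change, the counit at $T$ is $\Gamma_{s^{-1}\Theta}\,a^*A\to a^*A$. Since $pj$ is separated and admissible, $s(T)$ is closed and constructible. Being the image of a section, it is proper over $T$, and hence over $P\times_YT$ by Lemma~\ref{proper}(b). Thus $s^{-1}\Theta=T$.
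\end{proof}

\begin{lem}\label{glue}
Let $f\colon X\to Y$ be separated and admissible, and let $t\in\BB_f(E,B)$ have degree $0$. Suppose $X$ has an open cover such that $t\circ e_j$ is universal for every quasi-compact open $j\colon U\to X$ contained in a member of the cover. Then $t$ is universal.
\end{lem}

\begin{proof}
By induction on the size of a finite cover, we may assume that $X=U_1\cup U_2$, and that $t\circ e_j$ is universal for the inclusions $j_1,j_2,j_{12}$ of $U_1$, $U_2$ and $U_1\cap U_2$.

For an open inclusion $j\colon U\to X$, the class $e_j$ is the canonical map $j_cj^*A=\Gamma_{\Psi^j}A\to A$. So composition with $e_j$ is induced by the inclusion $\Phi_U\subset\Phi_X$. Apply Proposition~\ref{atlas} to the atlas $\{U_1,U_2,U_1\cap U_2\}$ and pass to representing objects. This gives a cartesian square
\[
\begin{CD}
f^!B@>>>j_{1*}j_1^*E\\
@VVV @VVV\\
j_{2*}j_2^*E@>>>j_{12*}j_{12}^*E.
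\end{CD}
\]
By transitivity and naturality of $e$, the right and bottom arrows are restriction maps, and so is the composite $E\to f^!B\to j_{1*}j_1^*E$. Over $U_1$ the bottom arrow is invertible, hence so is the top one. Therefore $E\to f^!B$ is invertible over $U_1$, and likewise over $U_2$.
\end{proof}

\begin{num}\label{classical}
Let $\mathsf N$ be the category of noetherian schemes and separated maps essentially of finite type. We use the following facts from \cite[\S2.8, Theorems 4.1, 5.3 and 5.9]{Nk} and \cite[\S\S4.7--4.9]{Li}. They are recalled in \cite[\S\S5.7--5.9]{AJL}.

\smallskip
(D1) Every $f$ in $\mathsf N$ factors as $\bar fj$, with $\bar f$ proper and $j$ a \emph{localizing immersion}, that is, an injective map given locally by localization of rings. Localizing immersions are flat monomorphisms. They are stable under composition and base change, and if $j$ and $jw$ are localizing immersions then so is $w$.

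(D2) There is a pseudofunctor $(-)^!_+$ on $\mathsf N$, with values in the bounded-below categories $\D^+$. It restricts to $(-)^\times$ on proper maps and to $(-)^*$ on localizing immersions.

(D3) A square \eqref{square} in $\mathsf N$ with $u$ flat has a base-change isomorphism $\mathsf b\colon v^*f^!_+\iso f'^!_+u^*$. For proper $f$ it is adjoint to $f'_*v^*f^\times\cong u^*f_*f^\times\to u^*$. For $f=\bar fj$ it is the restriction of the one for $\bar f$. If $f$ is proper and $u$ is a localizing immersion, it is the isomorphism given by (D2).

(D4) For proper $k$, let $\chi_k\colon k^\times E\otimes k^*C\to k^\times(E\otimes C)$ be adjoint to the map given by the projection formula and the counit. It is invertible for all $E$ and $C$ if $k$ is \emph{perfect}, that is, of finite tor-dimension. For perfect $f=\bar fj$ and $B\in\D^+(Y)$, the map $j^*\chi_{\bar f}$ is a canonical isomorphism $\chi_f\colon f^!_+\CO_Y\otimes f^*B\iso f^!_+B$.

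\smallskip
For perfect $f$, the twisted inverse image used in \cite{AJL} is $B\mapsto f^!_+\CO_Y\otimes f^*B$. Its composition isomorphisms, base-change isomorphisms and trace maps are obtained by tensoring from those for the structure sheaf, with $\chi_f$ used in the first case.
\end{num}

\begin{thm}\label{compare}
Let $f\colon X\to Y$ be in $\mathsf N$.

{\rm(a)} For $B\in\D^+(Y)$ there is a natural universal class $t_f(B)\in\BB_f(f^!_+B,B)$. With the isomorphisms of {\rm(D2)} suppressed, $t_g\circ t_f=t_{gf}$. For a square as in {\rm(D3)}, $u^\star t_f=t_{f'}\circ\mathsf b$.

{\rm(b)} If $f$ is perfect, then $t_f(\CO_Y)\otimes B$ is universal for every $B\in\D(Y)$.

{\rm(c)} For every coefficient system on the noetherian setup of \cite[\S5.1]{AJL}, the classes in {\rm(b)} identify the bivariant theory of \cite[Theorem 3.4]{AJL} with that of Theorem~\ref{procedure}.
\end{thm}

\begin{proof}
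(a) For proper maps use the classes of Lemma~\ref{local}(a). For localizing immersions set $t_j:=e_j$. Within each of these two kinds of maps, the classes are transitive. We claim that
\begin{equation}\label{mixed}
t_k\circ t_v=t_u\circ t_l
\end{equation}
whenever $kv=ul$, with $k,l$ proper and $u,v$ localizing immersions.

For a fiber square we may check this after applying $u^\star$, by Lemma~\ref{local}(b). In view of (D3) it then reads $u^\star t_k=t_l\circ\mathsf b$, which is the definition of $\mathsf b$. The case $k=u$, $l=v=\id$ shows that the two definitions of $t$ agree on a map of both kinds. For a general square, the map $w$ to the fiber product is of both kinds. So \eqref{mixed} follows by composing the identity for the fiber square with $t_w$.

For $f=\bar fj$, set $t_f:=t_{\bar f}\circ t_j$. Given two factorizations, through $\bar X_1$ and $\bar X_2$, apply (D1) to $X\to\bar X_1\times_Y\bar X_2$ (ordinary fiber product). This gives a localizing immersion $j_3$ and proper maps $k_1,k_2$ with $j_i=k_ij_3$ and $\bar f_1k_1=\bar f_2k_2$. By \eqref{mixed}, $t_{j_i}=t_{k_i}\circ t_{j_3}$. Hence $t_f$ is independent of the factorization.

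For $g=\bar gj'$, factor $j'\bar f$ by (D1) and apply \eqref{mixed}. This gives $t_g\circ t_f=t_{gf}$. The base-change formula holds for $\bar f$ by the definition of $\mathsf b$, and for $j$ by Lemma~\ref{local}(b). So it holds for $f$.

By Lemma~\ref{glue} and transitivity, universality can be checked on sufficiently small opens of $X$. So we may assume that
\begin{equation}\label{factor}
f=pji,
\end{equation}
where $i$ is a closed immersion, $j$ is a localizing immersion into $\PP^n_Y$, and $p$ is the projection. (The existence of such a factorization passes to open subschemes.) Then $t_f=(t_p\circ e_j)\circ t_i$ is universal by Lemma~\ref{local}(c) and (a).

(b) As in (a), we may assume \eqref{factor}. The map $ji$ is a section of $\PP^n_X\to X$ followed by a flat base change of $f$, so it has finite tor-dimension. Since $j$ induces isomorphisms of local rings, $i$ is perfect. For proper $k$, the definition of $\chi_k$ says that
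\begin{equation}\label{chi}
t_k(E)\otimes C=t_k(E\otimes C)\circ\chi_k.
\end{equation}
Now $\chi_p$ and $\chi_i$ are invertible, and $e_j$ is stable under tensoring. So $t_f(\CO_Y)\otimes B$ differs by an isomorphism from the universal class $t_p(B)\circ e_j\circ t_i$.

(c) Write $s_f(B):=t_f(\CO_Y)\otimes B$. This is natural in $B$ for maps of any degree. By \eqref{chi} for $\bar f$, we have $s_f(B)=t_f(B)\circ\chi_f$ when $B\in\D^+(Y)$. For perfect $g\colon Y\to W$ and $C\in\D(W)$, set $E:=g^!_+\CO_W$. Then
\begin{align*}
s_g(C)\circ s_f(E\otimes g^*C)&=\big(t_g(\CO_W)\circ s_f(E)\big)\otimes C\\
&=\big(t_{gf}(\CO_W)\circ\chi_f\big)\otimes C.
\end{align*}
Thus the classes $s$ are transitive with respect to the composition isomorphisms of \cite{AJL}. Similarly, tensoring the base-change formula in (a) shows that they are compatible with the base-change isomorphisms of \cite{AJL}. Hence the bijections $\varphi\mapsto s_f(\CH_Y)\circ\varphi$ preserve the products and pullbacks of \cite[\S3.3]{AJL}.

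For proper perfect $k$, we have $s_k={\smallint}_k\circ\tau_k$, where ${\smallint}_k$ is the trace map of \cite{AJL}. So
\[
s_g\circ s_k\circ\varphi=s_g\circ{\smallint}_k\circ k_*\varphi\circ\tau_k.
\]
By \eqref{push}, its pushforward is $s_g\circ({\smallint}_k\circ k_*\varphi\circ k_\sharp)$. The expression in parentheses is the pushforward of $\varphi$ in \cite{AJL}.
\end{proof}

For maps of infinite tor-dimension, the groups are still computed by classical duality. Write $B_{\ge-n}$ for the cohomological truncations of $B$.

\begin{cor}
For $f\colon X\to Y$ in $\mathsf N$ and any $B\in\D(Y)$,
\[
f^!B\cong\holim_nf^!_+(B_{\ge-n})\quad\text{in }\D(X).
\]
\end{cor}

\begin{proof}
Right adjoints preserve limits, so it suffices to show that $B=\lim_nB_{\ge-n}$ in $\F_Y$. The inverse image $M_n$ on $T$ of the fiber of $B\to B_{\ge-n}$ lies in cohomological degrees $<-n$. Since $T$ has finite quasi-coherent cohomological dimension, $\lim_n\RHom(K,M_n)=0$ for every perfect $K$. Perfect complexes generate $\D(T)$, so $\lim_nM_n=0$.
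\end{proof}

\section{Examples: the limits of base change}\label{limits}

\begin{num}
Let $S=\Spec\Bbbk$, with $\Bbbk$ an algebraically closed field. Restrict both theories to separated $\Bbbk$-schemes of finite type. In this section, fiber squares and base changes are the \emph{ordinary} ones.

Say that a theory \emph{extends along} a map $u\colon Y'\to Y$ if its class of independent squares can be enlarged to contain every fiber square whose bottom arrow is a base change of $u$. Here the groups, products, pushforwards and existing pullbacks are to stay as they are. The new pullbacks may be chosen in any way that yields a bivariant theory with units.
\end{num}

\begin{thm}\label{sharp}
{\rm(a)} $\LH^*$ extends along $u$ if and only if $u$ is flat.

{\rm(b)} $\HH^*$ extends along $u$ if and only if $u$ is \'etale.
\end{thm}

The proof uses the following example. For proper $f\colon X\to Y$, a class in $\LH^0(f)$ is an $\CH_Y$-linear map $f_*\CH_X\to\CH_Y$, and $\rho$ forgets the $\CH_Y$-linearity. We regard functions on $X$ as elements of $H^0(X,\CH_X)$.

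\begin{lem}\label{example}
Let $I$ be an ideal in a finitely generated $\Bbbk$-algebra $R$. Set $R_1:=R\oplus I\varepsilon$ with $\varepsilon^2=0$, and $Y_1:=\Spec R_1$. There are a proper map $f\colon X\to Y_1$, functions $\xi_a\in H^0(X,\CO_X)$ for $a\in I$, and a class $\alpha\in\LH^0(f)$, such that:

{\rm(i)} the map $H^0(X,\CH_X)\to H^0(Y_1,\CH_{Y_1})=R_1$ induced by $\alpha$ takes $\xi_a$ to $a\varepsilon$;

{\rm(ii)} if $R'$ is an $R$-algebra, $r_i\in R'$, $a_i\in I$, and $\sum r_ia_i=0$ in $R'$, then $\sum r_i\xi_{a_i}=0$ on $X\otimes_RR'$.
\end{lem}

\begin{proof}
On $\PP^1_R$, let
\[
0\to\CO(-2)\otimes_RR/I\to\CM\to\CO\to0
\]
be the extension with class $1\in R/I=H^1(\CO(-2)\otimes_RR/I)$. Then $\RG(\CM)=I$. The section $\xi_a$ corresponding to $a\in I$ is locally $am$, where $m$ is a local lift of $1\in\CO$. Regard $\CM$ as a sheaf on $\PP^1_{R_1}$ through $R_1\to R$. Let $X$ be the relative spectrum over $\PP^1_{R_1}$ of the square-zero extension $\CO\oplus\CM$. Then (ii) is clear.

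By Serre duality, the $R_1$-linear map $I\to R_1$, $a\mapsto a\varepsilon$, is $\RG$ of a map $\CM\to\CO(-2)[1]$ in $\D(\PP^1_{R_1})$. Let $E$ be the derived relative spectrum over $\PP^1_\Bbbk$ of the square-zero extension $\CO\oplus\CO(-2)[1]$. We obtain a $Y_1$-map $E\times_\Bbbk Y_1\to X$. It pulls $\xi_a$ back to $\zeta\otimes a\varepsilon$, where $\zeta$ is the standard generator of
\[
H^1(\PP^1_\Bbbk,\CO(-2))\subset H^0(E,\CO_E).
\]
The projection $LE\to E$ has a section, given by constant loops, so $\zeta\ne0$ in $H^0(LE,\CO)$. Choose $\lambda\colon\RG(LE,\CO)\to\Bbbk$ with $\lambda(\zeta)=1$. Then the composite
\[
\alpha\colon\RG(LX,\CO)\to\RG(LE,\CO)\otimes_\Bbbk\RG(LY_1,\CO)\xrightarrow{\lambda\otimes1}\RG(LY_1,\CO)
\]
is $\CH_{Y_1}$-linear and satisfies (i).
\end{proof}

\begin{num}
\emph{Proof of Theorem~\ref{sharp}.} Sufficiency is contained in Theorem~\ref{main}. For necessity, suppose the theory extends along $u$. Squares with an open immersion as bottom arrow are already independent. So every fiber square whose bottom arrow is an open immersion followed by a base change of $u$ is independent.

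\smallskip
(a) Suppose $u$ is not flat. Then on suitable affine opens it is given by a map $R\to R'$ for which there are an ideal $I\subset R$ and a nonzero element
\[
z=\sum r_i\otimes a_i\in R'\otimes_RI\quad\text{with}\quad\sum r_ia_i=0.
\]
Apply Lemma~\ref{example}. Let $u_1\colon\Spec(R'\otimes_RR_1)\to Y_1$ be the projection. Form the fiber square with $f$, with projections $f'$ and $v$, and set $\alpha':=u_1^\bullet\alpha$.

By (i), $f_\bullet(\xi_a\cdot\alpha)=a\varepsilon$. Pullback on cohomology is the usual one, since squares with identity vertical arrows are Tor-independent. So $(A_{13})$ and $(A_{23})$ give
\[
f'_\bullet(v^*\xi_a\cdot\alpha')=1\otimes a\varepsilon\in R'\otimes_RR_1.
\]
Take $a=a_i$, multiply by $r_i$, use $(A_{123})$, and add. By (ii),
\[
z\varepsilon=f'_\bullet\Big(\big(\textstyle\sum r_i\,v^*\xi_{a_i}\big)\cdot\alpha'\Big)=0.
\]
But $R'\otimes_RR_1=R'\oplus(R'\otimes_RI)\varepsilon$ and $z\ne0$, a contradiction.

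\smallskip
(b) We show first that $u$ is unramified. If not, the fiber $T$ over some closed point $y$ has $\Omega^1_T\ne0$. Then $\Omega^1_T$ is nonzero at some generic point, for otherwise $T$ would be finite and reduced. A nonzero finite module over an artinian local ring has nonzero dual. So some affine open $\Spec C_0\subset T$ carries a nonzero $\Bbbk$-derivation $D$.

Let $Y_1:=\Spec\Bbbk[x,\varepsilon]/(\varepsilon^2)$, mapped constantly to $y$. Set $C:=C_0[x,\varepsilon]/(\varepsilon^2)$ and $W:=\Spec C$, and let $w\colon W\to Y_1$ be the projection. Pullback along $w$ is a unital homomorphism of graded rings
\[
w^\bullet\colon\Ext^*(\CH_{Y_1},\CH_{Y_1})\to\Ext^*(\CH_W,\CH_W).
\]
By $(A_3)$, its image is fixed by every automorphism $\sigma$ of $W$ over $Y_1$. Such a $\sigma$ is \'etale, so it acts by the existing pullback, namely conjugation with $\sigma^\sharp$.

Since $\CH_{\Aff^1}=\CO\oplus\CO[1]$, the K\"unneth formula gives $\CH_{Y_1}\cong M\oplus M[1]$ for some $M$. Hence $\CH_{Y_1}$ has endomorphisms $a$ and $b$, of degrees $-1$ and $1$, with $ab+ba=1$. Their images under $w^\bullet$ satisfy the same relation. The cohomology of $\CH_W$ is $\Omega^1_C$, $C$ and $0$ in degrees $-1$, $0$ and $1$. Therefore $w^\bullet b$ induces a surjection $\Omega^1_C\to C$. This is a derivation $\partial$ of $C$ whose values generate the unit ideal, and which commutes with every $\sigma$.

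Extend $D$ to $C$ by $Dx=D\varepsilon=0$. For $c\in C$, take $\sigma=1+c\varepsilon D$. We get $[\partial,c\varepsilon D]=0$ for all $c$. Since
\[
[\partial,c\varepsilon D]=\partial(c)\,\varepsilon D+c\,[\partial,\varepsilon D],
\]
it follows that $\partial(c)\,\varepsilon D=0$ for all $c$. Hence $D=0$, a contradiction.

Now suppose $u$ is unramified but not flat at a closed point $y'$ over $y$. Set $R:=\CO_{Y,y}/\mathfrak m_y^n$. Then $\CO_{Y',y'}\otimes R=R/I$ for some nilpotent ideal $I$, and $\Spec R/I$ is open in $Y'\times_Y\Spec R$. By the local criterion of flatness, $I\ne0$ for large $n$. Choose $a\in I\setminus I^2$, and apply Lemma~\ref{example}.

Set $R'_1:=R_1/IR_1$, and let $u_1\colon\Spec R'_1\to\Spec R_1$ be the closed immersion. It is confined, and its fiber square with $f$ is independent. Let $v\colon X'\to X$ be the top arrow. Then $a\varepsilon\ne0$ in $R'_1$, whereas $v^*\xi_a=0$ by (ii).

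For a proper $\Bbbk$-scheme $V$, the group $\HH^0(V\to S)$ is the dual of $H^0(V,\CH_V)$. By \eqref{push}, pushforward is the transpose of restriction. Choose $\beta\colon R'_1\to\Bbbk$ with $\beta(a\varepsilon)\ne0$. Axiom $(A_{123})$ gives
\[
\rho(\alpha)\cdot u_{1\bullet}\beta=v_\bullet\big(u_1^\bullet\rho(\alpha)\cdot\beta\big)\quad\text{in }\HH^0(X\to S).
\]
On $\xi_a$ the left side takes the value $\beta(a\varepsilon)\ne0$, by (i), and the right side vanishes. This contradiction shows that $u$ is flat, and hence \'etale.\qed
\end{num}

The proof that $u$ is unramified used only squares with identity vertical arrows. So for flat $u$, assertion (b) holds already within the category of \cite{AJL}.

\begin{num}\label{fp}
Finally, the pushforwards of $\LH^*$ in Theorem~\ref{main} cannot in general be extended to all proper maps, or even to all closed immersions. Take $S=\Spec\ZZ$ and $j\colon\Spec\QQ\to S$. Then $Lj=j$, so Lemma~\ref{local}(b) gives a class $e_j\in\LH^0(j)$ with $j^\bullet e_j=1$.

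Let $R:=\prod_p\mathbb F_p$. Then $R\otimes\QQ=R/\bigoplus_p\mathbb F_p$, so the base change of $j$ to $\Spec R$ is a closed immersion with nonempty source. If it were confined, we could pull $e_j$ back to $\Spec R$ and push it forward, obtaining an element of $\LH^0(\id_{\Spec R})=R$. By $(A_{23})$, this element would map to $0$ in every $\mathbb F_p$, since the fibers of $j$ there are empty, and to $1$ in $R\otimes\QQ$. There is no such element.
\end{num}

\end{document}
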